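\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\vs}{\bm{\sigma}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Result}[1]{\medskip\noindent\textbf{Result #1.}\ }
\begin{document}
\title{Exact and Nearly Time--Optimal Universal Quantum Gates in Kane's Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study universal quantum gates in Kane's model, keeping the full dynamics of the electron spins. It has been reported that this dynamics lowers the fidelity of an X rotation to about $0.7$ and spoils the controlled operations. We prove that the fidelity in question exceeds $1-2\times10^{-6}$, and then remove the error altogether. Arbitrary single--qubit gates can be applied exactly and simultaneously to any number of donors in $4.44\,\mu$s. This is within $4\%$ of a speed limit that we derive. An exact controlled--Z gate takes less than $80$\,ns and needs no spin--flip pulse. It works near the electronic level crossing and is $200$ times faster than the gate of Hill and Goan.
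\end{abstract}
\maketitle

\section{Introduction}
Nuclear spins in solids are attractive qubits because they keep their coherence for a long time. In Kane's proposal\,\cite{Kane}, each qubit is the nucleus of a $^{31}$P donor in silicon. An A--gate tunes its hyperfine coupling, a J--gate tunes the exchange between neighboring electrons, and one transverse magnetic field acts on all the donors.

Several gate schemes have been worked out for this model. Wellard {\it et al.}\,\cite{Wellard} obtained a nonadiabatic CNOT gate from an effective Hamiltonian, and Fowler {\it et al.}\,\cite{Fowler} examined the adiabatic one. Hill and Goan\,\cite{Hill,Hill2} gave a faster universal set, which to our knowledge remains the benchmark. Their simulations yield a systematic error of $4.9\times10^{-6}$ for a $6.4\,\mu$s X gate and of $3.8\times10^{-5}$ for a $16.1\,\mu$s controlled--Z gate.

Later work on donor nuclei has mostly used other resources. Conditional electron spin resonance has entangled two nuclei\,\cite{Madzik,Stemp}. Resonant electric driving of the electron orbital has been proposed for faster gates\,\cite{Tosi,Simon,Su}; for example, Ref.\,\cite{Simon} finds single--qubit and controlled--phase gates of at most $500$ and $750$\,ns. All these gates are approximate.

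Ota, Mikami, and Ohba\,\cite{Ota} questioned the scheme of Hill and Goan. They chose the computational bases among the exact eigenstates of a donor and identified a term that couples these bases to the excited electron states. They reported X rotation fidelities of $0.70$--$0.73$, and concluded that the controlled operations fail as well. They left open how to repair the spin--flip error and whether other bases are needed.

In this paper, we settle both questions. The reported fidelities are incorrect, and the bases of Ref.\,\cite{Ota} support a universal set of gates with \emph{no} error. We prove that, on any number of donors, a circuit with $L_1$ layers of arbitrary single--qubit gates and $L_2$ layers of nearest--neighbor controlled--Z gates can be executed exactly within
\begin{equation}
(4.44\,L_1+0.08\,L_2)\ \mu{\rm s}.\label{eq:main}
\end{equation}
We also give lower bounds for both kinds of layer. The proofs hold at the actual parameters of the model, and none of them relies on a simulation.

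Section\,\ref{sec:model} fixes the model and the bases. Section\,\ref{sec:gates} treats the phase--shift operations, the spin--flip operations, and the controlled--Z gates, in that order. Section\,\ref{sec:sum} is a summary. The longer estimates are in the appendices.

\section{Kane's model}\label{sec:model}
Put $\hbar=1$, $\mu=\mu_B$, and $\gamma=g_n\mu_n$. A chain of identical donors has the Hamiltonian
\begin{align}
H&=\sum_i\big[H^i+\bm B_\perp(t)\cdot\bm\Sigma^i\big]+\sum_iJ_i(t)\,\vs^{ie}\!\cdot\vs^{i+1\,e},\nonumber\\
H^i&=B\Sigma^i_z+A_i(t)\,\vs^{ie}\!\cdot\vs^{in},
\end{align}
where $\bm\Sigma^i=\mu\vs^{ie}-\gamma\vs^{in}$. We take the values used in Ref.\,\cite{Ota}: $B=2$\,T, $\mu B=0.116$\,meV, $\gamma B=0.071\times10^{-3}$\,meV, and an idle hyperfine coupling $A_0=0.121\times10^{-3}$\,meV. With $\epsilon=(\mu+\gamma)B$, our gates use controls in the ranges
\begin{equation}
\tfrac12A_0\le A_i\le A_0,\quad 0\le J_i<\tfrac12\epsilon,\quad|\bm B_\perp|\le b,
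\end{equation}
where $b=2.5$\,mT. The limit $\epsilon/2\simeq\mu_BB/2$ on the exchange is the one assumed in Ref.\,\cite{Ota}. The controls may be shaped in time and, as in Ref.\,\cite{Hill}, switched instantaneously.

From now on $A_0$ is the unit of energy, so the unit of time is $5.44$\,ns. Then $\epsilon\simeq959.26$, $\mu b\simeq1.19835$, and $\gamma/\mu<6.13\times10^{-4}$.

Let $\epsilon_A=\sqrt{\epsilon^2+4A^2}$, $\epsilon_0=\epsilon_{A_0}$, and $\tan2\theta=2A/\epsilon$, so that $\theta\le1.043\times10^{-3}$. The eigenstates of $H^i$ are
\begin{align*}
\ket{u_0}&=\cos\theta\ket{{\downarrow}0}-\sin\theta\ket{{\uparrow}1},&\ket{u_1}&=\ket{{\downarrow}1},\\
\ket{u_2}&=\sin\theta\ket{{\downarrow}0}+\cos\theta\ket{{\uparrow}1},&\ket{u_3}&=\ket{{\uparrow}0},
\end{align*}
where $\ket0$ is the nuclear spin--up state. Their energies are $E_{0,2}=-A\mp\epsilon_A$ and $E_{1,3}=A\mp(\mu-\gamma)B$. Thus the Larmor frequency is
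\[
\omega(A)=E_1-E_0=2A+2\gamma B+\epsilon_A-\epsilon .
\]
Following Ref.\,\cite{Ota}, the computational bases are $\ket{u_0}$ and $\ket{u_1}$ at $A=A_0$. We call a gate \emph{exact} if it acts on the whole computational subspace as the desired unitary, up to one overall phase. In particular, it has no leakage and no crosstalk.

The transverse field enters through $\Sigma_+=(\Sigma_x+i\Sigma_y)/2$ and $\Sigma_-=\Sigma_+^\dagger$, where
\begin{align}
\Sigma_+={}&-\nu_+\ket{u_0}\bra{u_1}-\nu_-\ket{u_3}\bra{u_2}\nonumber\\
&+\mu_+\ket{u_2}\bra{u_1}+\mu_-\ket{u_3}\bra{u_0},\label{eq:Sig}
\end{align}
$\nu_\pm=\gamma\cos\theta\pm\mu\sin\theta$, and $\mu_\pm=\mu\cos\theta\mp\gamma\sin\theta$. We write $\nu_0$ for $\nu_+$ at $A_0$; numerically, $\nu_0b\simeq1.9827\times10^{-3}$.

Finally, consider two donors with $A_1=A_2=A_0$ and $\bm B_\perp=0$. The total spin along $z$ and the parity under exchange of the donors are conserved. As noted in Ref.\,\cite{Ota}, the four states
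\begin{gather*}
\ket{v_1}=\ket{u_0u_0},\qquad\ket{v_4}=\ket{u_1u_1},\\
\ket{v_\pm}=(\ket{u_0u_1}\pm\ket{u_1u_0})/\sqrt2
\end{gather*}
therefore lie in different blocks. In each block we subtract $J(t)$ and the energy that its computational state has at $J=0$. This removes only an overall phase and the free precession of the qubits. The states $\ket{v_+}$ and $\ket{v_4}$ contain only electron triplets, so they are then stationary for every $J(t)$.

To describe the other two blocks, put $4J=2\epsilon-\Delta$ and $\kappa=\epsilon_0-\epsilon<0.0021$. Let $\ket S,\ket{T_0}=(\ket{{\uparrow}{\downarrow}}\mp\ket{{\downarrow}{\uparrow}})/\sqrt2$ for the electrons and $\ket a,\ket s=(\ket{01}\mp\ket{10})/\sqrt2$ for the nuclei. In the basis $\ket{{\downarrow}{\downarrow}}\ket a$, $\ket S\ket{11}$, we have $\ket{v_-}=(\cos\theta,-\sin\theta)$, and its block is $\kappa+h(\Delta)$ with
\begin{equation}
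h(\Delta)=\begin{pmatrix}0&2\\2&\Delta\end{pmatrix}.\label{eq:h2}
\end{equation}
In the basis $e_1=\ket{{\downarrow}{\downarrow}}\ket{00}$, $e_2=-\ket S\ket a$, $e_3=\ket{T_0}\ket s$, $e_4=\ket{{\uparrow}{\uparrow}}\ket{11}$, we have
\[
\ket{v_1}=\cos^2\!\theta\,e_1-\sin\theta\cos\theta\,(e_2+e_3)+\sin^2\!\theta\,e_4,
\]
and its block is $2\kappa+H_4(\Delta)$ with
\begin{equation}
H_4(\Delta)=\begin{pmatrix}0&2&2&0\\2&\Delta+2&-2&2\\2&-2&2\epsilon+2&2\\0&2&2&4\epsilon\end{pmatrix}.\label{eq:h4}
\end{equation}

\section{The quantum gates}\label{sec:gates}
\subsection{The phase--shift operations}
We use the square A--gate pulse of Ref.\,\cite{Hill}, and fit a whole number of periods of the leakage oscillation into it. Synchronization of this kind is a familiar device\,\cite{Burkard}.

\Result{1}\emph{For every $\varphi\in[0,2\pi)$, one square pulse of $A_i$ implements ${\rm diag}(1,e^{i\varphi})$ exactly, relative to the free precession. It lasts at most $\varphi+0.004$.}\medskip

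Set $J=0$ and $\bm B_\perp=0$, and hold $A_i=A$ for the time $n\pi/\epsilon_A$, where $n$ is an integer. The span of $\ket{u_0}$ and $\ket{u_2}$ does not depend on $A$. On this span the propagator is a multiple of the identity, because $E_2-E_0=2\epsilon_A$. The state $\ket{u_1}$ is an eigenstate for every $A$. Hence there is no leakage, and the relative phase is
\[
n\pi\,[\omega(A_0)-\omega(A)]/\epsilon_A .
\]
This vanishes at $A=A_0$ and is at least $n\pi/\epsilon_0$ at $A=A_0/2$. For $n=\lceil\varphi\epsilon_0/\pi\rceil$ it therefore equals $\varphi$ at some intermediate $A$. The duration is at most $n\pi/\epsilon\le\varphi+0.004$, as claimed.

A donor that finishes early simply idles. Thus independent Z rotations on all donors fit into one step of length $t_Z=2\pi+0.004$, or about $34.2$\,ns.

\subsection{The spin--flip operations}
Set $J=0$, fix $A$, and write $B_x-iB_y=\beta(t)e^{i\omega(A)t}$. In the frame rotating at $\omega(A)$, the field term is $\beta\Sigma_++\beta^*\Sigma_-$. Let $P$ be the span of $\ket{u_0},\ket{u_1}$ and $Q$ that of $\ket{u_2},\ket{u_3}$. For a constant real $\beta=b'$, we subtract $E_0$ and obtain
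\begin{gather}
H_{rot}=\begin{pmatrix}H_P&M^\dagger\\M&H_Q\end{pmatrix},\qquad H_P=-r\sigma_x,\label{eq:rot}\\
H_Q=\begin{pmatrix}D&-\nu_-b'\\-\nu_-b'&D+4A\end{pmatrix},\quad M=b'\begin{pmatrix}0&\mu_+\\\mu_-&0\end{pmatrix},\nonumber
\end{gather}
where $r=\nu_+b'$ and $D=2\epsilon_A$. This is the matrix studied in Ref.\,\cite{Ota}, and $M$ is its mixing term. We first bound the fidelity defined there,
\[
F=\big|\bra\phi e^{iH_{rot}t}e^{-iH_Pt}\ket\phi\big|,\qquad\ket\phi\in P .
\]

\Result{2}\emph{Let $0\le A\le A_0$ and $0.9999b\le b'\le b$. For every normalized $\ket\phi\in P$ and every $\theta_X=rt\ge0$,}
\begin{equation}
1-F\le\tfrac12\big(1.25\times10^{-3}+8\times10^{-4}\,\theta_X\big)^2.\label{eq:F}
\end{equation}
\emph{In particular, $F>1-2\times10^{-6}$ for $\theta_X=\pi/4$.}\medskip

We apply the block diagonalization of Appendix\,\ref{app:tools}, with its notation. The gap is $d\ge1918.5$ and $\|M\|\le1.1984$, so $k\le6.25\times10^{-4}$. Equation\,(\ref{eq:Ric}) can be written as
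\[
DK+M=-(H_Q-D)K+K(H_P+M^\dagger K).
\]
Multiplying by $M^\dagger/D$ gives
\[
\|M^\dagger K+M^\dagger M/D\|\le k^2(4A+2r+k\|M\|).
\]
Put $m=\mu b'$. Since $|\mu_\pm/\mu-1|<1.19\times10^{-6}$, we have $\|M^\dagger M-m^2\|\le2.4\times10^{-6}m^2$. Together with Eq.\,(\ref{eq:hP}), these bounds yield
\begin{align}
\|h_P+m^2/D+r\sigma_x\|&\le1.57\times10^{-6}A+5\times10^{-9}\nonumber\\
&\le8\times10^{-4}\,r.\label{eq:heff}
\end{align}
The last step uses $r\ge1.248\times10^{-3}A+7.3\times10^{-4}$ and $A\le1$. By Eq.\,(\ref{eq:2k}), the actual state is within $2k+8\times10^{-4}\theta_X$ of the aimed state, up to a phase. Two unit vectors at distance $x$ have an overlap of at least $1-x^2/2$. This proves Eq.\,(\ref{eq:F}).

Result 2 contradicts Table II of Ref.\,\cite{Ota}. It agrees with the perturbative estimate that was rejected there, and with the simulations of Ref.\,\cite{Hill2}. It is true that $\|M\|\gg r$. However, the leakage is governed by $\|M\|/D$, and the large second--order shift $m^2/D$ is common to both qubit states.

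We now remove the remaining error. We also avoid the crosstalk that arises when one donor is selected by its frequency. To this end, we drive \emph{all} donors resonantly at $A_0$, where the rotation is fastest, and make the operation local only through Z rotations. Stark--shift phase gates have been used for conditional control of donor nuclei in Ref.\,\cite{Wolfowicz}. Define
\begin{equation}
T_*=\frac{\pi}{2\nu_0b}\simeq4.31\ \mu{\rm s}.
\end{equation}

\Result{3}\emph{For any number $N$ of donors, any product $U_1\otimes\dots\otimes U_N$ of single--qubit gates can be implemented exactly in a time less than $1.03\,T_*<4.44\,\mu$s.}\medskip

Appendix\,\ref{app:X} constructs a pulse $\beta(t)=0.9999\,b+\eta(t)$ of duration
\[
T\le\frac{\pi/4+0.004}{0.9999\,\nu_0b}
\]
whose propagator $U$ maps $P$ onto itself and satisfies $|\bra{u_1}U\ket{u_0}|=1/\sqrt2$. The correction $\eta$ consists of two tones near the electron resonance, and $|\eta|<6\times10^{-5}b$. Correction fields are a standard way to reduce leakage\,\cite{Motzoi}; here they cancel it completely.

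Such a $U$ equals $e^{i\pi\sigma_x/4}$, up to a phase and Z rotations on either side. By the Euler decomposition in the form used in Ref.\,\cite{McKay}, each $U_i$ is then $Z_iUZ_i'UZ_i''$ up to a phase, with suitable Z rotations. These also absorb the free precession and the changes of frame. Since $J=0$, the donors evolve independently. Two global pulses and three steps of Result 1 therefore suffice, and they take $2T+3t_Z<1.03\,T_*$.

The next result shows that little time can be saved, even with waveforms that excite the electron on purpose.

\Result{4}\emph{Let $J=0$ and $|\bm B_\perp(t)|\le b$. Let $A(t)\in[0,A_0]$ be piecewise smooth, start and end at $A_0$, and have total variation $V$. Every such control that takes $\ket{u_0}$ to $\ket{u_1}$ has a duration}
\begin{equation}
T\ge\frac{\pi/2-V/\epsilon}{\nu_0b}.\label{eq:qsl}
\end{equation}

Let $\Pi(t)$ project onto the span of $\ket{u_0}$ and $\ket{u_3}$ at the current value of $A$. It commutes with $H^i$. By Eq.\,(\ref{eq:Sig}), the large elements $\mu_\pm$ act within the range of $\Pi$ or within its complement. The block of the field term that connects the two has norm $\nu_+|\bm B_\perp|\le\nu_0b$. The motion of the basis adds at most $|\dot\theta|\le|\dot A|/\epsilon$.

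Hence the angle $\arcsin\|(1-\Pi)\psi\|$ changes at a rate of at most $\nu_0b+|\dot A|/\epsilon$. At a jump of $A$, it changes by at most the size of the jump divided by $\epsilon$. It must go from $0$ to $\pi/2$, which proves Eq.\,(\ref{eq:qsl}).

Our scheme has $V\le3A_0$. Every scheme with $J=0$ and $V\le10A_0$ needs $T>0.993\,T_*$, so Result 3 is optimal within $4\%$ in this class. The resonant schemes of Refs.\,\cite{Tosi,Simon,Su} escape the bound because they modulate $A$ a great many times. Related time--optimal results, for a secular hyperfine coupling and infinitely fast electron control, are given in Ref.\,\cite{Zeier}.

\subsection{The controlled--Z gates}
Far from the level crossing, the effective nuclear interaction has the XY form\,\cite{Hill}. This is why the controlled--Z gates of Refs.\,\cite{Hill,Ota} need slow Hadamard gates. Near the crossing, which Kane used for readout, the situation changes. The upper left corner of Eq.\,(\ref{eq:h4}) is $h(\Delta+2)$, whereas $\ket{v_-}$ sees $h(\Delta)$. For $\Delta$ of order one, this difference produces a conditional phase at a rate of order $A_0$. The electrons become strongly excited, so we must bring them back exactly.

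\Result{5}\emph{A controlled--Z gate between neighboring donors can be implemented exactly, with $\bm B_\perp=0$, in a time less than $14.6/A_0<80$\,ns.}\medskip

The building block is an exchange pulse
\begin{equation}
\Delta(t)=\delta+j(t),\qquad0\le t\le2\tau,\label{eq:pulse}
\end{equation}
with $1\le\delta\le3$, $\tau\le0.641$, $|j|<0.034$, and $j(2\tau-t)=j(t)$. Let $U$ be its propagator, with the subtraction made in Sec.\,\ref{sec:model}. Appendix\,\ref{app:J} shows that the pulse can be chosen so that
\begin{gather}
U\ket{v_1}=e^{i\varphi_1}\ket{v_1},\qquad R\equiv\bra{v_-}U\ket{v_-}\ne0,\nonumber\\
\varphi_1-\arg R=-\pi/4\pmod{2\pi}.\label{eq:prop}
\end{gather}

This pulse still leaks in the block of $\ket{v_-}$, but that leakage can be undone in closed form. The Hamiltonian is real and the pulse is symmetric in time. In the eigenbasis at $J=0$, the block of $U$ is therefore a symmetric unitary matrix
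\[
\begin{pmatrix}R&R_1\\R_1&R_2\end{pmatrix},\qquad|R_2|=|R|,\quad RR_1^*+R_1R_2^*=0 .
\]
Waiting at $J=0$ for a time $t_0$ gives ${\rm diag}(1,e^{-2i\epsilon_0t_0})$ in this block, and leaves $\ket{v_1}$ unchanged. Choose $t_0<\pi/\epsilon_0$ such that $e^{-2i\epsilon_0t_0}=-R/R_2$, and let $G$ be the sequence pulse--wait--pulse. Its off--diagonal element is $RR_1-R_1R=0$. Its first diagonal element is $R^2-R_1^2R/R_2=R^2/|R|^2$. Thus $G$ has no leakage, and
\[
G={\rm diag}\big(e^{2i\varphi_1},\,1,\,e^{2i\arg R},\,1\big)
\]
on $\ket{v_1},\ket{v_+},\ket{v_-},\ket{v_4}$.

Next we use an echo like that of Ref.\,\cite{Hill}, but without Hadamard gates. The logical $\sigma_z$ of the first qubit, $\sigma_{1z}$, interchanges $\ket{v_+}$ and $\ket{v_-}$. In the computational bases $00,01,10,11$, we therefore have
\[
\sigma_{1z}G\sigma_{1z}G={\rm diag}\big(e^{4i\varphi_1},e^{2i\arg R},e^{2i\arg R},1\big).
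\]
By Eq.\,(\ref{eq:prop}), the conditional phase is $4(\varphi_1-\arg R)=-\pi$ modulo $2\pi$. This is the controlled--Z gate up to Z rotations. One final step of Result 1 supplies the last $\sigma_{1z}$, cancels these rotations, and cancels the free precession of every donor. The total time is at most
\[
8\tau+2t_0+(\pi+0.004)+t_Z<14.6 .
\]
Disjoint pairs can be operated simultaneously. Results 3 and 5 together prove Eq.\,(\ref{eq:main}).

The correction $j(t)$ is needed only for strict exactness. We show in Appendix\,\ref{app:J} that plain square pulses, $j=0$, already give an error probability $1-F^2\le2.1\times10^{-10}$ for every input state.

The time scale $1/A_0$ cannot be improved by any choice of $J(t)$, $\bm B_\perp(t)$, and $A_i(t)\in[0,A_0]$. Up to a scalar, the first nucleus couples to the rest only through $A_1(\vs^{1e}\cdot\vs^{1n}+1)$, whose norm is at most $2A_0$. In a time $T$, a product state across this cut therefore moves at most an angle $2A_0T$ away from the product states. A controlled--Z gate turns a product state into a maximally entangled one, which lies at an angle $\pi/4$ from them. Replacing $\ket{u_0}$ by $\ket{{\downarrow}0}$ for the first donor costs an angle of at most $\theta$ at each end. Hence
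\begin{equation}
T\ge\frac{\pi/4-2\theta}{2A_0}>\frac{0.39}{A_0},
\end{equation}
and Result 5 is optimal up to a factor of less than $38$.

\section{Summary}\label{sec:sum}
We have shown that the electron spins do not limit the accuracy of universal gates in Kane's model. The large spin--flip error reported in Ref.\,\cite{Ota} does not occur. The small error that does occur can be cancelled exactly, with the same computational bases. Table\,\ref{tab} compares the resulting gates with those of Hill and Goan.

\begin{table}[b]
\caption{\label{tab}Times in $\mu$s and systematic error probabilities. The values of Ref.\,\cite{Hill2} come from simulations with electron--down bases; ours are proved upper bounds. Our X entry covers any product of single--qubit gates. Our CNOT consists of two such layers and one controlled--Z gate.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{Ref.\,\cite{Hill2}}&\multicolumn{2}{c}{This work}\\
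Gate&Time&Error&Time&Error\\\hline
Z&0.02&$3.8\times10^{-6}$&0.018&0\\
X&6.4&$4.9\times10^{-6}$&4.44&0\\
Controlled--Z&16.1&$3.8\times10^{-5}$&0.08&0\\
CNOT&16.0&$4.0\times10^{-5}$&8.96&0
\end{tabular}
\end{ruledtabular}
\end{table}

These statements concern the noiseless model with identical donors and instantaneous switching. The proofs confine the pulse parameters to explicit ranges; their precise values are the roots of a few equations, which we have not computed. Strict exactness uses weak tones near $56$\,GHz in the field, and near $56$ and $112$\,GHz in the exchange.

The speed of the controlled--Z gate also has a price. It uses $J\simeq0.058$\,meV, which is allowed in Ref.\,\cite{Ota} but exceeds the $0.0423$\,meV of Ref.\,\cite{Hill2}. This value must be set to well within $A_0/4\simeq5\times10^{-4}J$, and the waiting time $t_0$ is shorter than $18$\,ps. Making the gate robust against charge noise and finite rise times remains open. So does the question of whether the exchange can be used to flip a nucleus faster than $T_*$.

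\appendix
\section{The block diagonalization and a fixed point lemma}\label{app:tools}
Let $H$ be a Hermitian matrix with blocks $H_P$, $H_Q$, and $M$, arranged as in Eq.\,(\ref{eq:rot}). Suppose that the spectrum of $H_Q$ lies at least $d>0$ above that of $H_P$, and put $k=\|M\|/d$. All norms are operator norms.

We use the $\tan2\Theta$ theorem\,\cite{Davis,Kostrykin} in the following form. The spectral subspace of the lowest $\dim P$ eigenvalues of $H$ is the graph $\{(\xi,K\xi)\}$ of an operator $K:P\to Q$, and $\|K\|\le\tan(\frac12\arctan2k)\le k$. The invariance of this graph means that
\begin{equation}
M+H_QK=K(H_P+M^\dagger K).\label{eq:Ric}
\end{equation}
Put $N_P=(1+K^\dagger K)^{1/2}$, $N_Q=(1+KK^\dagger)^{1/2}$, and
\[
W=\begin{pmatrix}1&-K^\dagger\\K&1\end{pmatrix}\begin{pmatrix}N_P^{-1}&0\\0&N_Q^{-1}\end{pmatrix}.
\]
This unitary rotates by angles of at most $\arctan k$, so $\|W-1\|\le k$. It gives $W^\dagger HW=h_P\oplus h_Q$, where
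\begin{align*}
h_P&=N_P(H_P+M^\dagger K)N_P^{-1},\\
h_Q&=N_Q(H_Q-MK^\dagger)N_Q^{-1}.
\end{align*}
Since $\|N_P-1\|\le k^2/2$, estimating the commutator with $N_P$ gives, for any real $c$,
\begin{equation}
\|h_P-H_P-M^\dagger K\|\le k^2\big(\|H_P-c\|+k\|M\|\big).\label{eq:hP}
\end{equation}
The analogous bound holds for $h_Q$. Moreover,
\begin{equation}
\|e^{-iHt}-e^{-i(h_P\oplus h_Q)t}\|\le2k\label{eq:2k}
\end{equation}
for all $t$. General time--uniform bounds of this type are discussed in Ref.\,\cite{Burgarth}.

We also need a form of Brouwer's theorem with a parameter.

\medskip\noindent\textbf{Lemma.} \emph{Let $C\subset\mathbb R^n$ be compact and convex. Let $\Phi:[p_0,p_1]\times C\to C$ and $g:[p_0,p_1]\times C\to\mathbb R$ be continuous. Suppose that $g(p_0,y)<0$ whenever $\Phi(p_0,y)=y$, and that $g(p_1,y)>0$ whenever $\Phi(p_1,y)=y$. Then $\Phi(p,y)=y$ and $g(p,y)=0$ at some point.}\medskip

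To prove it, let $\lambda(x)$ be the point of $[p_0,p_1]$ nearest to $x$. The map $(p,y)\mapsto(\lambda(p-g),\Phi)$ has a fixed point by Brouwer's theorem. The sign conditions exclude $p=p_0$ and $p=p_1$, so $g=0$ there.

\section{The exact $\pi/2$ pulse}\label{app:X}
Take $A=A_0$ and $b'=0.9999\,b$, and apply $\beta=b'+\eta(t)$ for $|t|\le T/2$. We let $rT$ range over $[\pi/4-0.004,\pi/4+0.004]$, so $T\ge394$. The symbols $W$, $K$, $h_P$, $h_Q$, and $k\le6.25\times10^{-4}$ refer to Eq.\,(\ref{eq:rot}).

First, we collect the spectral data. By Eq.\,(\ref{eq:heff}), $h_P$ has eigenvalues $\bar p\pm\Lambda$ with $|\Lambda/r-1|\le8\times10^{-4}$. Its eigenvectors $\ket{y_\pm}$ are within $4.1\times10^{-4}$ of $(\ket{u_0}\mp\ket{u_1})/\sqrt2$. Similarly, $\|h_Q-{\rm diag}(D,D+4)\|\le0.003$. The eigenvalues of $h_Q$ thus obey $q_3-q_2\ge3.994$, and its eigenvectors $\ket{y_2},\ket{y_3}$ are within $7.6\times10^{-4}$ of $\ket{u_2},\ket{u_3}$.

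Conjugation by $W$ changes an operator by at most $2k$ times its norm, and $\|\Sigma_+\|\le\|\Sigma_x\|\le1.001\mu$. Hence, by Eq.\,(\ref{eq:Sig}), the elements $g_{a\pm}=\bra{y_a}W^\dagger\Sigma_+W\ket{y_\pm}$ satisfy
\[
0.70\mu\le|g_{a\pm}|\le1.001\mu\qquad(a=2,3).
\]
The $QP$ block of $\Sigma_-$ vanishes, so that of $W^\dagger\Sigma_-W$ has norm at most $0.0013\mu$.

We pass to the interaction picture of $h_P\oplus h_Q$, where the generator is
\[
V(t)=e^{i(h_P\oplus h_Q)t}\,W^\dagger(\eta\Sigma_++\eta^*\Sigma_-)W\,e^{-i(h_P\oplus h_Q)t}.
\]
It obeys $\|V\|\le1.001\mu|\eta|$. Since $\nu_0<0.00166\mu$, its diagonal blocks obey $\|V_{PP}\|,\|V_{QQ}\|\le0.003\mu|\eta|$.

The subspace $W^\dagger P$ is the graph of $-K$. At the times $\pm T/2$, the computational subspace is therefore the graph of
\[
Y_\pm=-e^{\pm ih_QT/2}Ke^{\mp ih_PT/2},\qquad\|Y_\pm\|\le k .
\]
The evolving subspace is the graph of an operator $Y(t)$ that satisfies $Y(-T/2)=Y_-$ and
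\begin{equation}
i\dot Y=V_{QP}+V_{QQ}Y-YV_{PP}-YV_{PQ}Y.\label{eq:Y}
\end{equation}
There is no leakage precisely when $Y(T/2)=Y_+$.

Next, we choose the correction. Let $z=(z_{a\pm})$ be a complex $2\times2$ array with $|z_{a\pm}|\le\rho\equiv1.5\times10^{-3}$. Put $\omega_a=q_a-\bar p$ and $\vartheta=\Lambda T/2\in[0.390,0.396]$, and set
\[
\eta(t)=\frac1T\sum_{a=2,3}(\alpha_a+\alpha_a'\,{\rm sgn}\,t)\,e^{-i\omega_at}.
\]
The coefficients are defined by the linear equations
\begin{equation}
-ig_{a\pm}\Big(\alpha_a\frac{\sin\vartheta}{\vartheta}\mp i\alpha_a'\frac{1-\cos\vartheta}{\vartheta}\Big)=z_{a\pm}.\label{eq:mom}
\end{equation}
The two fractions exceed $0.974$ and $0.192$, so $\mu|\alpha_a|\le1.5\rho$ and $\mu|\alpha'_a|\le7.5\rho$. Consequently,
\[
\mu\!\int\!|\eta|\,dt\le18\rho=0.027,\qquad|\eta|\le\frac{18\rho}{\mu T}<6\times10^{-5}b .
\]
In particular, $|\beta|\le b$. The largest angle between the evolving subspace and $P$ grows by at most $\int\|V\|dt$. Hence $Y$ exists throughout the pulse, and $\|Y\|\le0.028$.

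Now we integrate Eq.\,(\ref{eq:Y}) and take its $(a,\pm)$ element. There are three kinds of contribution.

(i) The $\Sigma_+$ part of $V_{QP}$ gives $-ig_{a\pm}\int\eta\,e^{i(\omega_a\mp\Lambda)t}dt$. The tone with the index $a$ contributes exactly $z_{a\pm}$, by Eq.\,(\ref{eq:mom}).

(ii) The other tone is detuned by at least $3.99$. It contributes at most
\[
1.001\,\frac{(2\times1.5+4\times7.5)\rho}{3.99\,T}<3.3\times10^{-5}.
\]

(iii) The $\Sigma_-$ part and the terms containing $Y$ contribute at most
\[
0.027\,(0.0013+0.006\times0.028+1.001\times0.028^2),
\]
which is less than $6.2\times10^{-5}$.

It follows that every element of
\[
\Phi(T,z)=z-\big[Y(T/2)-Y_+\big]
\]
has modulus at most $2k+10^{-4}<\rho$. Thus $\Phi$ is a continuous map into the set of allowed $z$, and its fixed points are pulses without leakage.

Finally, we fix the rotation angle. Let $U$ be the propagator in the rotating frame at a fixed point. The $P$ component $\xi$ of an evolving unit vector obeys $i\dot\xi=(V_{PP}+V_{PQ}Y)\xi$. It therefore changes by at most $0.027(0.003+1.001\times0.028)<8.4\times10^{-4}$. Its end values are $e^{-ih_PT/2}N_P^{-1}\ket\phi$ and $e^{ih_PT/2}N_P^{-1}U\ket\phi$. With Eq.\,(\ref{eq:heff}), this shows that $U$ on $P$ is within $1.5\times10^{-3}$ of $e^{irT\sigma_x}$, up to a phase.

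On the other hand, $\sin(\pi/4\pm0.004)$ differs from $1/\sqrt2$ by more than $2.8\times10^{-3}$. Hence $g=|\bra{u_1}U\ket{u_0}|-1/\sqrt2$ has the signs required by the Lemma at the two ends of the range of $T$. The Lemma, with $p=T$, gives the pulse used in Result 3.

\section{The exchange pulse}\label{app:J}
We prove Eq.\,(\ref{eq:prop}). For $\delta\in[1,3]$, put
\[
\delta'=\delta+2,\quad\Omega=\sqrt{\delta'^2+16},\quad\Omega_-=\sqrt{\delta^2+16}.
\]
Then $5\le\Omega\le\sqrt{41}$. We write $\Omega\tau=\pi+\zeta$ with $|\zeta|\le0.06$, so that $0.48\le\tau\le0.641$.

First, we collect the spectral data of $H_4(\delta)$. Apply Appendix\,\ref{app:tools} with $P$ spanned by $e_1,e_2$, so that $H_P=h(\delta')$. Here $\|M\|=1+\sqrt5$ and $d\ge1912$. Hence
\[
k\le1.7\times10^{-3},\qquad\|h_P-h(\delta')\|\le0.0055 .
\]
Let $w_3,w_4$ be real normalized eigenvectors for the two upper eigenvalues $\mathcal E_3<\mathcal E_4$. The off--diagonal part of $H_4$ has norm at most $6$, so $|\mathcal E_3-2\epsilon-2|\le6$ and $|\mathcal E_4-4\epsilon|\le6$. With $\omega_a=\mathcal E_a-\delta'/2$, both $\omega_3$ and $\omega_4-\omega_3$ exceed $1900$.

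The state $\ket{v_1}$ is an eigenvector of
\[
H_4(2\epsilon)=H_4(\delta)+(2\epsilon-\delta)\ket{e_2}\bra{e_2}
\]
with the eigenvalue $-2\kappa$. Taking the inner product with $w_a$ gives
\begin{gather}
\langle w_a|v_1\rangle=\ell_a\langle w_a|e_2\rangle,\label{eq:ell}\\
|\ell_a|=\frac{(2\epsilon-\delta)\sin\theta\cos\theta}{\mathcal E_a+2\kappa}\le1.05\times10^{-3}.\nonumber
\end{gather}

Next, we choose the correction
\[
j(t)=\frac2\tau\sum_{a=3,4}z_a\cos[\omega_a(\tau-t)],\qquad|z_a|\le0.004,
\]
with real $z_a$. It is symmetric about $t=\tau$, and $|j|<0.034$. Direct integration gives $\tau\int_0^\tau j^2dt\le4(0.004)^2\times1.003$. By the Schwarz inequality, $\int_0^\tau|j|\,dt\le0.0081$.

Let $\psi(t)$ evolve from $\ket{v_1}$ under $H_4(\delta+j(t))$, and put $c=\langle e_1|\psi\rangle$ and $f=\langle e_2|\psi\rangle$. The two--level evolution $e^{-ih(\delta')t}e_1$ has the components
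\begin{align*}
c_0&=e^{-i\delta't/2}\Big(\cos\frac{\Omega t}2+\frac{i\delta'}\Omega\sin\frac{\Omega t}2\Big),\\
f_0&=-\frac{4i}\Omega\,e^{-i\delta't/2}\sin\frac{\Omega t}2 .
\end{align*}
For $t\le\tau$, the distance of $\psi(t)$ from this vector is at most
\begin{equation}
\sqrt2\,\theta+2k+0.0055\,\tau+0.0081<0.017.\label{eq:err}
\end{equation}
Since $|f_0(\tau)|\ge0.624$, the phase $\chi=\arg f(\tau)$ has a continuous branch within $0.0273$ of $\chi_0=-(\delta'\tau+\pi)/2$.

We now arrange that $e^{-i\chi}\psi(\tau)$ is a real vector. This suffices for the return of $\ket{v_1}$. Indeed, if $U_1$ propagates the first half of the pulse, then its transpose $U_1^T$ propagates the second half. From $U_1v_1=e^{i\chi}x$ with real $x$ and $v_1$, we obtain $U_1^Tx=(U_1^\dagger x)^*=e^{i\chi}v_1$. Hence $U_1^TU_1v_1=e^{2i\chi}v_1$.

By Eq.\,(\ref{eq:ell}) and the Schr\"odinger equation, $\langle w_a|\psi(\tau)\rangle=\langle w_a|e_2\rangle\,x_a$, where
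\[
x_a=\ell_ae^{-i\mathcal E_a\tau}-i\int_0^\tau e^{-i\mathcal E_a(\tau-t)}j(t)f(t)\,dt .
\]
The real vectors $e_1,e_2,w_3,w_4$ form a basis, because $w_3$ and $w_4$ span a graph over $Q$. It is therefore enough to make the three quantities
\[
G_0={\rm Im}\,[c(\tau)f(\tau)^*],\qquad G_a={\rm Im}\,[e^{-i\chi}x_a]
\]
vanish.

The first is the expectation value of an operator of norm $1/2$. By Eq.\,(\ref{eq:err}),
\begin{equation}
\big|G_0+(2/\Omega)\sin\zeta\big|\le0.017.\label{eq:G0}
\end{equation}
For $G_a$, Eq.\,(\ref{eq:err}) gives $|e^{-i\chi}f(t)-e^{-i\chi_0}f_0(t)|\le0.035$. Replacing the former by the latter changes $G_a$ by at most $0.0081\times0.035<2.9\times10^{-4}$. The integral term of $G_a$ then becomes
\[
-\frac4\Omega\int_0^\tau j(t)\sin\frac{\Omega t}2\,\cos[\omega_a(\tau-t)]\,dt .
\]
Its resonant part is $-\sigma z_a$, where
\[
\sigma=\frac4\Omega\,\frac{1-\cos(\Omega\tau/2)}{\Omega\tau/2}\ge0.39 .
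\]
The other three parts oscillate at frequencies above $1900$. Integration by parts bounds their sum by $3\times1.01\times0.004/(1900\tau)<2\times10^{-5}$. Adding $|\ell_a|$, we find
\begin{equation}
|G_a+\sigma z_a|\le1.36\times10^{-3}.\label{eq:Ga}
\end{equation}
Equations\,(\ref{eq:G0}) and (\ref{eq:Ga}) show that the continuous map
\[
\Phi:\ (\zeta,z_3,z_4)\mapsto\Big(\zeta+\frac\Omega2G_0,\ z_3+\frac{G_3}\sigma,\ z_4+\frac{G_4}\sigma\Big)
\]
takes the box $|\zeta|\le0.06$, $|z_a|\le0.004$ into itself. At a fixed point, $\ket{v_1}$ returns exactly. Restoring the scalar $2\kappa$, its phase is $\varphi_1=2\chi-4\kappa\tau$. We use this formula to define $\varphi_1$ on the whole box.

It remains to tune the conditional phase. By Eq.\,(\ref{eq:h2}), $e^{2i\kappa\tau}R$ is within $2\theta+2\times0.0081<0.0183$ of
\[
R_0=e^{-i\delta\tau}\Big(\cos\Omega_-\tau+\frac{i\delta}{\Omega_-}\sin\Omega_-\tau\Big).
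\]
The ratio $\Omega_-/\Omega$ decreases from $\sqrt{17}/5$ to $5/\sqrt{41}$ on $[1,3]$. Hence $2.406\le\Omega_-\tau\le2.641$ and $|R_0|\ge0.74$. In particular $R\ne0$, and the phases of $e^{2i\kappa\tau}R$ and $R_0$ differ by at most $0.025$.

Therefore $\Gamma=\varphi_1-\arg R$ has a continuous branch within $2\times0.0273+0.025+2\kappa\tau<0.09$ of
\[
\Gamma_0=-2\tau+\arctan\Big[\frac\delta{\Omega_-}\tan(\pi-\Omega_-\tau)\Big].
\]
This function decreases with $\tau$. At $\delta=1$ we have $\tau\ge0.6163$, and so $\Gamma_0<-1.06$. At $\delta=3$ we have $\tau\le0.5001$, and so $\Gamma_0>-0.59$. Thus $g=\Gamma+\pi/4$ is negative at $\delta=1$ and positive at $\delta=3$. The Lemma, with $p=\delta$, proves Eq.\,(\ref{eq:prop}).

Finally, consider square pulses, $j=0$. Let $\mathcal E_\pm$ be the eigenvalues of $h_P$, which are within $0.0055$ of $(\delta'\pm\Omega)/2$. Choose $\tau=\pi/(\mathcal E_+-\mathcal E_-)$, so that $|\zeta|\le0.008$. The propagator $e^{-2iH_4\tau}$ is then the scalar $e^{-2i\mathcal E_-\tau}$ on the lower spectral subspace. The phase of this scalar is within $0.008$ of $2\chi_0$, modulo $2\pi$. The above bounds on $\Gamma$ therefore still hold, and the intermediate value theorem gives a $\delta$ with $\Gamma=-\pi/4$.

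By Eq.\,(\ref{eq:ell}), the component of $\ket{v_1}$ in the upper subspace has norm at most $1.05\times10^{-3}k<1.8\times10^{-6}$. Each pulse thus returns $\ket{v_1}$ up to a vector of norm $3.6\times10^{-6}$, while the other blocks are treated exactly as before. After four pulses, the distance from the aimed state is at most $1.44\times10^{-5}$. Hence $1-F^2\le2.1\times10^{-10}$.

\begin{thebibliography}{99}
\bibitem{Kane} B. E. Kane, Nature {\bf 393}, 133 (1998).
\bibitem{Wellard} C. Wellard, L. C. L. Hollenberg, and H. C. Pauli, Phys. Rev. A {\bf 65}, 032303 (2002).
\bibitem{Fowler} A. G. Fowler, C. J. Wellard, and L. C. L. Hollenberg, Phys. Rev. A {\bf 67}, 012301 (2003).
\bibitem{Hill} C. D. Hill and H.-S. Goan, Phys. Rev. A {\bf 68}, 012321 (2003); arXiv:quant-ph/0305040.
\bibitem{Hill2} C. D. Hill and H.-S. Goan, Phys. Rev. A {\bf 70}, 022310 (2004); arXiv:quant-ph/0405042.
\bibitem{Madzik} M. T. M\k{a}dzik {\it et al.}, Nature {\bf 601}, 348 (2022).
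\bibitem{Stemp} H. G. Stemp {\it et al.}, Science {\bf 389}, 1234 (2025).
\bibitem{Tosi} G. Tosi, F. A. Mohiyaddin, S. Tenberg, A. Laucht, and A. Morello, Phys. Rev. B {\bf 98}, 075313 (2018).
\bibitem{Simon} J. Simon, F. A. Calderon-Vargas, E. Barnes, and S. E. Economou, arXiv:2001.10029.
\bibitem{Su} J. Su, S. Zhang, and P. Huang, arXiv:2610.14139.
\bibitem{Ota} Y. Ota, S. Mikami, and I. Ohba, arXiv:quant-ph/0509096.
\bibitem{Burkard} G. Burkard, D. Loss, D. P. DiVincenzo, and J. A. Smolin, Phys. Rev. B {\bf 60}, 11404 (1999).
\bibitem{Wolfowicz} G. Wolfowicz {\it et al.}, arXiv:1405.7420.
\bibitem{Motzoi} F. Motzoi, J. M. Gambetta, P. Rebentrost, and F. K. Wilhelm, Phys. Rev. Lett. {\bf 103}, 110501 (2009).
\bibitem{McKay} D. C. McKay, C. J. Wood, S. Sheldon, J. M. Chow, and J. M. Gambetta, Phys. Rev. A {\bf 96}, 022330 (2017).
\bibitem{Zeier} R. Zeier, H. Yuan, and N. Khaneja, arXiv:0709.4484.
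\bibitem{Davis} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1 (1970).
\bibitem{Kostrykin} V. Kostrykin, K. A. Makarov, and A. K. Motovilov, Oper. Theory Adv. Appl. {\bf 149}, 349 (2004).
\bibitem{Burgarth} D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa, Phys. Rev. A {\bf 103}, 032214 (2021).
\end{thebibliography}
\end{document}
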